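\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathrm P}
\newcommand{\Ex}{\mathrm E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Ev}{\mathcal E_{t,\delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the full asymptotics for the Pareto PAM]{A short proof of the full asymptotics for the parabolic Anderson model with Pareto potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:} We consider the parabolic Anderson model on $\Z^d$, $d\ge2$, started from a unit mass at the origin, with an i.i.d.\ Pareto potential of parameter $\alpha\in(d,2d)$. Sidorova recently determined its total mass up to a factor tending to one in probability. We give a short proof of this theorem, assuming only the Feynman--Kac formula. The proof combines elementary bounds on path weights with the first two moments of a product of independent variables. It needs no localisation theorem, no point processes and no analysis of path intersections.}
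\end{quote}

\medskip

{\small {\bf AMS Subject Classification:} Primary 60H25; Secondary 82C44, 60K37.}

\section{Introduction}

Let $\{\xi(z):z\in\Z^d\}$ be independent Pareto variables with parameter $\alpha>d$, so that $\Pb(\xi(z)>x)=x^{-\alpha}$ for $x\ge1$, and let $\mu=\Ex\,\xi(0)=\frac{\alpha}{\alpha-1}$. The parabolic Anderson model with potential $\xi$ is the equation
\begin{align*}
\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\1_{\{0\}}(z),\qquad t>0,\ z\in\Z^d.
\end{align*}
Here $(\Delta f)(z)=\sum_{|x-z|=1}(f(x)-f(z))$ and $|\cdot|$ is the $\ell_1$ norm. Background on the model can be found in~\cite{k}. By a theorem of G\"artner and Molchanov~\cite[Theorem 2.1]{gm}, there is almost surely a unique nonnegative solution, and it has the Feynman--Kac representation
\begin{align}
\label{fk}
u(t,z)=\mathbb E\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\1_{\{X_t=z\}}\Big],
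\end{align}
where $\mathbb E$ averages over the random walk $(X_s)$ with generator $\Delta$ and $X_0=0$. We are interested in the total mass $U(t)=\sum_zu(t,z)$ for large $t$.

\smallskip

The relevant scales for the potential and for space are
\begin{align*}
a_t=\Big(\frac{t}{\log t}\Big)^{q}\qquad\text{and}\qquad r_t=\Big(\frac{t}{\log t}\Big)^{q+1},\qquad\text{where }q=\frac{d}{\alpha-d}.
\end{align*}
Van der Hofstad, M\"orters and Sidorova~\cite{hms} proved that $\log U(t)/(ta_t)$ has a nondegenerate weak limit. Complete localisation was then established in~\cite{kms,klms}. To state it, let $N(z)$ count the shortest lattice paths from $0$ to $z$, and let $Z_t^*$ maximise
\begin{align*}
\Psi_t^*(z)=\Big[\xi(z)-\frac{|z|}{t}\log\xi(z)+\frac{\log N(z)}{t}\Big]\1_{\{t\xi(z)\ge|z|\}}.
\end{align*}
Then, as shown in~\cite{klms},
\begin{align}
\label{loc}
\frac{u(t,Z_t^*)}{U(t)}\to1\qquad\text{in probability.}
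\end{align}
Lower-order terms were studied by Muirhead, Pymar and Sidorova~\cite{mps} for a one-dimensional model with a partially duplicated potential. They found that only direct paths matter when $\alpha<2$. Recently Sidorova~\cite{s} obtained the full expansion of $\log U(t)$ for $\alpha\in(d,2d)$. The main result of that paper is the following.

\begin{theorem}[{\cite[Theorem 2]{s}}]
\label{main}
Suppose that $d\ge2$ and $d<\alpha<2d$. Then
\begin{align*}
U(t)=\exp\Big\{t\Psi_t^*(Z_t^*)-2dt+\mu\frac{|Z_t^*|}{\xi(Z_t^*)}+o(1)\Big\},
\end{align*}
where the term $o(1)$ tends to zero in probability as $t\to\infty$.
\end{theorem}

The proof in~\cite{s}, which is the only one we know of, starts from a refinement of~\eqref{loc} taken from~\cite{klms}, and uses point process limits and path identities from~\cite{mps}. It conditions on the localisation site and its potential, and sorts paths by three parameters. It then bounds the correlations between pairs of paths in terms of their intersections and self-intersections.

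\smallskip

Our purpose is to prove Theorem~\ref{main} directly from~\eqref{fk}. Three observations make this short. First, with a suitable linear penalty for distance, all paths that miss the best site, or meet a competing one, are removed by summing one exponential series. Second, only a bounded number of sites, on average, are candidates for the best one. We can therefore fix the site and its height, leave the rest of the potential i.i.d., and use a union bound instead of conditioning. Third, the weight of each single shortest path is already concentrated, and longer paths are negligible in expectation. Two paths never have to be compared.

\smallskip

Several ingredients are borrowed, although all are proved here. Bounding a path by its largest potential and a Poisson weight goes back to~\cite[Lemma 2.2]{hms}, and using the gap below the top value of a penalised potential goes back to~\cite{kms,klms}. Bounds on path weights by products of inverse potential differences appear in~\cite{hms,mps,s}. The use of a linear penalty, with a slightly different slope, and the multinomial count in Lemma~\ref{count} come from~\cite{s}.

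\begin{remark}
Our lower bound on $U(t)$ involves only the shortest paths to $Z_t^*$. Hence these paths carry almost all of the mass, and in this regime~\eqref{loc} is a by-product of the proof.
\end{remark}

\begin{remark}
We use $d\ge2$ only to ensure that $\alpha>2$, so that $\xi(0)$ has finite variance. The absence of a random term of order one thus does not depend on averaging over many shortest paths. For $d=1$ such a term is present~\cite[Theorem 1]{s}, and we do not treat that case.
\end{remark}

\section{Notation and proof strategy}

From now on $d\ge2$, $\alpha\in(d,2d)$ and $t$ is large. Since $q>1$, the scales satisfy
\begin{align}
\label{scales}
a_t^\alpha=r_t^d,\qquad ta_t=r_t\log t,\qquad \frac{t}{a_t}\to0,\qquad\frac{r_t}{a_t^2}\to0.
\end{align}
We work with the penalised potential
\begin{align*}
\Psi_t(z)=\xi(z)-\kappa_t|z|,\qquad\text{where}\quad\kappa_t=\frac{\log b_t}{t}\quad\text{and}\quad b_t=\frac{a_t}{\log t}.
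\end{align*}
As $\sum_z\Pb(\Psi_t(z)>0)<\infty$ and $\Psi_t(0)\ge1$, and ties have probability zero, $\Psi_t$ almost surely has a unique maximiser $Z_t$.

\smallskip

Fix $\delta\in(0,\frac12)$ and let $D_\delta=\{v\in\R^d:|v|\le1/\delta,\ \min_i|v_i|\ge\delta\}$. We call a pair $(z,h)\in\Z^d\times\R$ \emph{admissible} if
\begin{align*}
z\in r_tD_\delta\qquad\text{and}\qquad\delta a_t\le h\le a_t/\delta.
\end{align*}
Below, the constants $C$ and the bounds implicit in $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform over admissible pairs. They may depend on $d$, $\alpha$ and $\delta$. Let $\Ev$ be the event that $(Z_t,\xi(Z_t))$ is admissible, $\Psi_t(Z_t)\ge\delta a_t$, and
\begin{align}
\label{gap}
\Psi_t(x)\le\Psi_t(Z_t)-2\delta\xi(Z_t)\qquad\text{for all }x\ne Z_t.
\end{align}
Proposition~\ref{typical} in the Appendix, whose proof is independent of Sections~\ref{s_paths} and~\ref{s_moments}, shows that $\Ev$ is likely for small $\delta$. It also shows that on this event $Z_t=Z_t^*$ and $\Psi_t(Z_t)\le\Psi_t^*(Z_t)+o(a_t)$.

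\smallskip

A \emph{path} of length $\ell\ge0$ is a nearest-neighbour sequence $y=(y_0,\dots,y_\ell)$ with $y_0=0$. Its weight in a potential $V$ is
\begin{align*}
I_t(y,V)=\int_{\substack{s_0,\dots,s_\ell\ge0\\ s_0+\cdots+s_\ell=t}}\exp\Big\{\sum_{i=0}^\ell s_iV(y_i)\Big\}\,ds.
\end{align*}
Here $ds$ is Lebesgue measure in any $\ell$ of the $\ell+1$ variables. The choice does not matter, and the simplex has measure $t^\ell/\ell!$. The walk jumps to each neighbour at rate one, so it follows $y$ with sojourn times $(s_i)$ with probability $e^{-2dt}ds$. Hence~\eqref{fk} gives
\begin{align}
\label{sum}
e^{2dt}U(t)=\sum_yI_t(y,\xi).
\end{align}

For an admissible pair $(z,h)$ we write $n=|z|$ and define a potential with a single peak,
\begin{align*}
V(z)=h,\qquad V(x)=\min\{\xi(x),(1-\delta)h\}\quad\text{for }x\ne z.
\end{align*}
Let $\mathcal P_k$, $k\ge0$, be the set of paths of length $n+2k$ that end at $z$ and do not visit it earlier. In particular $|\mathcal P_0|=N(z)$. Put
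\begin{align*}
M=\sum_{y\text{ visits }z}I_t(y,V),\qquad
G_k=\sum_{y\in\mathcal P_k}\prod_{i=0}^{n+2k-1}\frac1{h-V(y_i)},\qquad
Q=N(z)h^{-n}e^{\mu n/h}.
\end{align*}
These quantities depend on $(z,h)$, which we suppress in the notation. For fixed $(z,h)$ they do not involve $\xi(z)$.

\smallskip

The proof consists of the three approximations
\begin{align*}
e^{2dt}U(t)\approx M\approx e^{th}G_0\approx e^{th}Q\qquad\text{at }(z,h)=(Z_t,\xi(Z_t)).
\end{align*}
Section~\ref{s_paths} contains the deterministic part: we reduce $U(t)$ to $M$ and bound $M$ in terms of the $G_k$. In Section~\ref{s_moments} we show that $G_0$ is close to $Q$ and that the other $G_k$ are negligible.

\section{Path weights and path counting}
\label{s_paths}

We first show that the potential can be replaced by $V$. The slope $\kappa_t$ was chosen for this step: $b_t$ is negligible compared with $a_t$, although $\log b_t\sim\log a_t$.

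\begin{prop}
\label{reduce}
On $\Ev$, with $(z,h)=(Z_t,\xi(Z_t))$,
\begin{align*}
M\le e^{2dt}U(t)\le M+o\big(e^{t\Psi_t^*(z)}\big).
\end{align*}
\end{prop}

\begin{proof}
The first inequality follows from~\eqref{sum} and $V\le\xi$. Call a path \emph{bad} if it misses $z$ or contains a site where $V\ne\xi$. The other paths contribute at most $M$ to~\eqref{sum}.

Let $y$ be a bad path of length $\ell$. Every site $x\ne z$ of $y$ has $|x|\le\ell$, so~\eqref{gap} gives
\begin{align*}
\xi(x)\le\Psi_t(z)-2\delta h+\kappa_t\ell.
\end{align*}
If $y$ visits $z$, then one of these sites has $\xi(x)>(1-\delta)h$, that is, $\xi(z)<\xi(x)+\delta h$. In either case $\xi\le\Psi_t(z)-\delta h+\kappa_t\ell$ along all of $y$. Since $e^{t\kappa_t}=b_t$ and there are $(2d)^\ell$ paths of length $\ell$,
\begin{align*}
\sum_{y\text{ bad}}I_t(y,\xi)\le e^{t\Psi_t(z)-\delta th}\sum_{\ell\ge0}\frac{(2d\,tb_t)^\ell}{\ell!}=\exp\big\{t\big(\Psi_t(z)-\delta h+2db_t\big)\big\}.
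\end{align*}
Now $h\ge\delta a_t$, $b_t=o(a_t)$, and $\Psi_t(z)\le\Psi_t^*(z)+o(a_t)$ by Proposition~\ref{typical}. The right-hand side is therefore at most $\exp\{t\Psi_t^*(z)-(\delta^2-o(1))ta_t\}$.
\end{proof}

Next we integrate out the sojourn times, and with them everything that happens after the first visit to $z$.

\begin{prop}
\label{product}
For admissible $(z,h)$,
\begin{align*}
(1-o(1))\,G_0\le e^{-th}M\le(1+o(1))\sum_{k\ge0}G_k.
\end{align*}
\end{prop}

\begin{proof}
Let $g=h-V$, so that $g(z)=0$ and $g\ge\delta h$ elsewhere. Consider a path $y$ of length $\ell$ that first visits $z$ at step $j$. Eliminating the variable $s_j$, we get
\begin{align}
\label{elim}
e^{-th}I_t(y,V)=\int_{\R_+^\ell}\1\Big\{\sum_{i\ne j}s_i\le t\Big\}\prod_{i\ne j}e^{-s_ig(y_i)}\,ds_i.
\end{align}

For the lower bound we keep only $y\in\mathcal P_0$. Then~\eqref{elim} equals $\prod_{i<n}g(y_i)^{-1}$ times the probability that a sum of $n$ independent exponential variables with rates $g(y_i)$ is at most $t$. By Markov's inequality and~\eqref{scales}, this probability is at least
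\begin{align*}
1-\frac{n}{\delta ht}\ge1-\frac1{\delta^3\log t}.
\end{align*}

For the upper bound we relax the constraint in~\eqref{elim} to $s_i\le t$ for each $i$. An index $i\ne j$ then contributes at most $1/g(y_i)$ if $y_i\ne z$, and $t$ if $y_i=z$. The initial piece $(y_0,\dots,y_j)$ lies in some $\mathcal P_k$, and the indices $i<j$ produce its term in $G_k$. Among the $m=\ell-j$ later indices, at most $m/2$ have $y_i=z$, by parity. As $t\ge1/(\delta h)$, the later indices together contribute at most $(t/(\delta h))^{m/2}$. Each initial piece has $(2d)^m$ continuations of length $m$, and
\begin{align*}
\sum_{m\ge0}\Big(2d\sqrt{\frac{t}{\delta h}}\,\Big)^m=1+o(1)
\end{align*}
because $t/a_t\to0$.
\end{proof}

The last deterministic fact we need is that each additional pair of steps increases the number of paths by a factor of order at most $r_t$.

\begin{lemma}
\label{count}
For $z\in\Z^d\cap r_tD_\delta$ and all $k\ge1$ we have $|\mathcal P_k|\le N(z)(Cr_t)^k$.
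\end{lemma}

\begin{proof}
If $k>n$, then $|\mathcal P_k|\le(2d)^{3k}$, which is enough. Let $k\le n$ and $n_i=|z_i|\ge\delta r_t$. In coordinate $i$, a path of $\mathcal P_k$ makes $n_i+k_i$ steps in the direction of $z_i$ and $k_i$ steps in the opposite direction, where $k_1+\cdots+k_d=k$. Since $N(z)=n!/\prod_in_i!$ and $n+2k\le3r_t/\delta$,
\begin{align*}
|\mathcal P_k|\le\sum_{k_1+\cdots+k_d=k}\frac{(n+2k)!}{\prod_ik_i!\,(n_i+k_i)!}
\le N(z)\frac{(n+2k)^{2k}}{(\delta r_t)^k}\,\frac{d^k}{k!}\le N(z)\Big(\frac{9d\,r_t}{\delta^3}\Big)^k.\qquad\qedhere
\end{align*}
\end{proof}

\section{Moment estimates for $d\ge2$}
\label{s_moments}

We collect the remaining errors in the random variable
\begin{align*}
R(z,h)=\Big|\frac{G_0}{Q}-1\Big|+\sum_{k\ge1}\frac{G_k}{Q}.
\end{align*}
In the next proposition the pair $(z,h)$ is deterministic, so the potential away from $z$ has its original i.i.d.\ law.

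\begin{prop}
\label{moments}
Uniformly over admissible pairs, $\Ex\,R(z,h)=o(1)$.
\end{prop}

\begin{proof}
The variables $\omega(x)=h/(h-V(x))$, $x\ne z$, are i.i.d.\ with values in $[1,1/\delta]$. For $p\in\{1,2\}$ and all $w\ge0$,
\begin{align*}
\big|(1-\min\{w,1-\delta\})^{-p}-1-pw\big|\le Cw^2.
\end{align*}
This is Taylor's theorem for $w\le1-\delta$, and for larger $w$ the left-hand side is $O(w)$. Take $w=\xi(x)/h$. Since $\alpha>2$, we have $\Ex\,\xi(x)^2<\infty$, and so
\begin{align*}
\nu_p:=\Ex\,\omega(x)^p=1+\frac{p\mu}{h}+O(h^{-2}).
\end{align*}
By~\eqref{scales} we have $n/h^2=o(1)$, whence
\begin{align}
\label{nu}
\nu_p^n=(1+o(1))\,e^{p\mu n/h},\qquad p\in\{1,2\}.
\end{align}

The ratio $G_0/Q$ is the average over $y\in\mathcal P_0$ of
\begin{align*}
W(y)=e^{-\mu n/h}\prod_{i<n}\omega(y_i).
\end{align*}
The sites of a shortest path are distinct, so~\eqref{nu} says that the first two moments of $W(y)$ are $1+o(1)$. Thus $\Ex(W(y)-1)^2=o(1)$, and this expectation does not depend on $y$. The triangle inequality gives $\Ex|G_0/Q-1|=o(1)$.

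Before its last step, a path $y\in\mathcal P_k$ avoids $z$ and visits at least $n$ distinct sites, one at each distance $0,\dots,n-1$ from the origin. Keep one factor for each of these $n$ sites and bound the other $2k$ factors by $1/(\delta h)$. This yields
\begin{align*}
\Ex\,G_k\le|\mathcal P_k|\,h^{-n}\nu_1^n\,(\delta h)^{-2k}.
\end{align*}
By Lemma~\ref{count}, \eqref{nu} and~\eqref{scales},
\begin{align*}
\sum_{k\ge1}\frac{\Ex\,G_k}{Q}\le(1+o(1))\sum_{k\ge1}\Big(\frac{Cr_t}{\delta^2h^2}\Big)^k=o(1).\qquad\qedhere
\end{align*}
\end{proof}

It remains to pass from a deterministic pair to the random one.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $R_t=R(Z_t,\xi(Z_t))$ on $\Ev$. The function $h\mapsto R(z,h)$ is independent of $\xi(z)$. Hence, by Fubini's theorem and Proposition~\ref{moments},
\begin{align*}
\Ex\big[R_t\1_{\Ev}\big]
&\le\sum_z\Ex\big[R(z,\xi(z))\1_{\{(z,\xi(z))\text{ admissible}\}}\big]\\
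&\le o(1)\sum_{|z|\le r_t/\delta}\Pb(\xi(z)\ge\delta a_t)=o(1),
\end{align*}
where the last sum is bounded because $r_t^d=a_t^\alpha$.

On $\Ev$ take $(z,h)=(Z_t,\xi(Z_t))$. By Proposition~\ref{typical} we have $z=Z_t^*$ and $th\ge n$, so that
\begin{align*}
e^{th}Q=e^{A_t},\qquad\text{where}\quad A_t=t\Psi_t^*(Z_t^*)+\mu\frac{|Z_t^*|}{\xi(Z_t^*)}\ge t\Psi_t^*(z).
\end{align*}
Propositions~\ref{reduce} and~\ref{product} now give
\begin{align*}
(1-o(1))(1-R_t)\le e^{2dt-A_t}U(t)\le(1+o(1))(1+R_t)+o(1)\qquad\text{on }\Ev.
\end{align*}
Therefore, for every $\e>0$,
\begin{align*}
\limsup_{t\to\infty}\Pb\big(|e^{2dt-A_t}U(t)-1|>\e\big)\le1-\liminf_{t\to\infty}\Pb(\Ev).
\end{align*}
The left-hand side does not depend on $\delta$. By Proposition~\ref{typical}, the right-hand side tends to zero as $\delta\downarrow0$.
\end{proof}

\section{Appendix}

Here we prove the properties of $Z_t$ used above. They are close to results obtained from scaling limits in~\cite{kms,klms,s}, but we need only bounds. The gap~\eqref{gap} comes from the standard fact that $\log\xi(z)$ is exponential, and hence memoryless.

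\begin{prop}
\label{typical}
\leavevmode
\begin{itemize}
\item[(1)] $\lim_{\delta\downarrow0}\liminf_{t\to\infty}\Pb(\Ev)=1$.
\item[(2)] For fixed $\delta$ and large $t$, on $\Ev$ we have $t\xi(Z_t)\ge|Z_t|$ and $\Psi_t(Z_t)\le\Psi_t^*(Z_t)+o(a_t)$, and $Z_t$ is the unique maximiser of $\Psi_t^*$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $q_t=\kappa_tr_t/a_t=\log b_t/\log t$, which tends to $q$. For fixed $w>0$ and large $t$, \eqref{scales} gives
\begin{align*}
\Pb(\Psi_t(x)>wa_t)=r_t^{-d}\big(w+q_t|x|/r_t\big)^{-\alpha}.
\end{align*}
Since $\alpha>d$, dominated convergence of the Riemann sums shows that, for $B=\R^d$ and for $B=\R^d\setminus D_\delta$,
\begin{align}
\label{riemann}
\sum_{x\in\Z^d\cap r_tB}\Pb(\Psi_t(x)>wa_t)\to\int_B\frac{dv}{(w+q|v|)^\alpha}<\infty.
\end{align}
For $B=\R^d$ the integral equals $\theta w^{d-\alpha}$ with some $\theta>0$. By independence,
\begin{align*}
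\limsup_{t\to\infty}\Pb(\Psi_t(Z_t)\le wa_t)\le\exp\{-\theta w^{d-\alpha}\},
\end{align*}
which is arbitrarily small for small $w$. Fix such a $w$ and let $\delta<w$. If $\Psi_t(Z_t)>wa_t$, then $\xi(Z_t)\ge\Psi_t(Z_t)\ge\delta a_t$, and $\Ev$ can fail in only three ways. We check that each has vanishing probability as $t\to\infty$ and then $\delta\downarrow0$.

First, some $x\notin r_tD_\delta$ may have $\Psi_t(x)>wa_t$. This is covered by~\eqref{riemann}, since $D_\delta$ increases to a set with null complement.

Second, some $x$ with $|x|\le r_t/\delta$ may have $\xi(x)>a_t/\delta$. This has probability at most $(3r_t/\delta)^d(a_t/\delta)^{-\alpha}=3^d\delta^{\alpha-d}$.

Third, \eqref{gap} may fail. The variable $T_z=\kappa_t|z|+\sup_{x\ne z}\Psi_t(x)$ is independent of $\xi(z)$, and $\{Z_t=z\}=\{\xi(z)>T_z\}$ almost surely. For all real $T$ and $c\in(0,1)$, the Pareto law satisfies $\Pb(c\,\xi(z)>T)\ge c^\alpha\Pb(\xi(z)>T)$. The events $\{(1-2\delta)\xi(z)>T_z\}$, $z\in\Z^d$, are disjoint, and each of them implies~\eqref{gap}. Hence~\eqref{gap} has probability at least
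\begin{align*}
\sum_z\Pb\big((1-2\delta)\xi(z)>T_z\big)\ge(1-2\delta)^\alpha\sum_z\Pb(Z_t=z)=(1-2\delta)^\alpha.
\end{align*}

(2) On $\Ev$ we have $t\xi(Z_t)\ge\delta r_t\log t\ge|Z_t|$ for large $t$. Using $N\ge1$ and $r_t/t=a_t/\log t$, we obtain
\begin{align}
\label{compare}
\Psi_t(Z_t)-\Psi_t^*(Z_t)\le\frac{|Z_t|}{t}\log\frac{\xi(Z_t)}{b_t}\le\frac{a_t}{\delta\log t}\log\frac{\log t}{\delta}=o(a_t).
\end{align}
In the other direction, every site $x$ satisfies
\begin{align*}
\Psi_t^*(x)\le\max\{\Psi_t(x),\ d(1+\log d)\,b_t\}.
\end{align*}
Indeed, we may assume $|x|\le t\xi(x)$, and then $N(x)\le d^{|x|}$ gives $\Psi_t^*(x)\le\xi(x)-\frac{|x|}{t}\log\frac{\xi(x)}{d}$. This is at most $\Psi_t(x)$ if $\xi(x)\ge db_t$. Otherwise it is at most $(1+\log d)\xi(x)\le d(1+\log d)b_t$, because $\xi(x)\ge1$.

Together with~\eqref{gap}, $\xi(Z_t)\ge\Psi_t(Z_t)\ge\delta a_t$ and $b_t=o(a_t)$, this shows that $\Psi_t^*(x)\le\Psi_t(Z_t)-\delta^2a_t$ for all $x\ne Z_t$ once $t$ is large. By~\eqref{compare}, this bound is smaller than $\Psi_t^*(Z_t)$.
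\end{proof}

\end{document}
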